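# Spontaneous emission and Lamb shift in dense atomic gases to all orders in the center-of-mass correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The emission rate and Lamb shift of an atom in a disordered gas are calculated without independent scattering approximation, factorization of correlations, cavity model or cut-off. In the long-wavelength limit the radiative part of the averaged propagator is shown to be $\sqrt\varepsilon\,\partial\varepsilon/\partial(\varrho\alpha)$ times its vacuum value, for arbitrary density and arbitrary homogeneous correlations with a hard core. For an atom of a transparent one-component gas, the virtual-cavity rate is a lower bound, attained only if the local field does not fluctuate. For weak scatterers the first-order correction is also obtained at every wavelength, with an error estimate. It differs from that of Fleischhauer [cond-mat/0002095] and vanishes for long correlation lengths.

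## 1 Introduction

Experiments on hot vapors and cold microscopic clouds reach densities at which a cubic wavelength holds many atoms [1,2]. An excited atom then radiates together with the dipoles it induces in its neighbors, and its lifetime and resonance frequency depend on their arrangement. In the present paper this dependence is calculated in the dense regime, including all center-of-mass correlations and all orders of multiple scattering.

The traditional description multiplies the vacuum rate by the refractive index $n=\sqrt\varepsilon$ and by the square of a local-field factor. This factor is $(\varepsilon+2)/3$ for a virtual cavity [3] and $3\varepsilon/(2\varepsilon+1)$ for a real one [4]. Both forms have been justified for cubic crystals [5], and the Onsager–Böttcher model interpolates between them [6]. In absorbing media the models give additional terms that depend on the cavity radius [7].

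Less is known about disordered media. Fleischhauer [8] included pair correlations in a Greens function approach. He neglected recurrent scattering, factorized higher correlations, assumed a virtual cavity and discarded cut-off dependent terms. His result is of first order in the density $\varrho$ and requires $\varrho\ll k^3$, where $k$ is the transition wavenumber. Fu and Berman [9] found a second-order coefficient of either $71/72$ or $17/24$, depending on the treatment of coincident atoms, and left open whether it is uniquely defined. Recurrent scattering within pairs has been included in the refractive index and the density of states [10–12]. Donaire [13] related the propagator at a host atom exactly to the nonlocal susceptibility, which must then be known at all wave vectors. To my knowledge, no closed expression for the rate at arbitrary density and disorder has been established.

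As in [8], the decay rate $\Gamma$ and the resonant part $\Delta$ of the Lamb shift follow from the retarded propagator $G_{00}$ at the position of the probe:

$$
\Gamma+2i\Delta=\Gamma_0\,\frac{6\pi}{ik^3}\,\hat d\cdot G_{00}\cdot\hat d,\qquad \Gamma_0=\frac{d^2k^3}{3\pi\hbar\epsilon_0}.\tag{1}
$$

Here $d\,\hat d$ is the transition dipole, and $G$ has the opposite sign to that of [8]. I determine $G_{00}$ through order $k^3$. For a transparent gas of atoms with polarizability $\alpha$, the mean rate becomes

$$
\langle\Gamma\rangle=\Gamma_0\,\sqrt\varepsilon\;\frac{\partial\varepsilon}{\partial(\varrho\alpha)},\tag{2}
$$

where the derivative is taken with respect to $\alpha$ at fixed atomic positions. The cavity models suggest that the rate should be $n$ times a squared local field. It is shown here that this holds for the true, fluctuating local field, and that its average has the closed form (2).

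The static ingredients are known. They are the local-field equations of Kirkwood [14], the spectral representation of $\varepsilon$ [15,16] and the correctors of stochastic homogenization [17]. A related mathematical result is Kozlov's asymptotic formula for the integrated density of states of random acoustic operators; see [18].

## 2 Resummation of the scattering series

Consider atoms at fixed random positions with $|\vec r_j-\vec r_l|\ge a$. They belong to finitely many species $\sigma$, with densities $\varrho_\sigma>0$ and bare polarizabilities $\alpha_\sigma$ that do not include radiation damping. The distribution is stationary, ergodic and invariant under the rotations of a cube, which includes the isotropic case. Nothing else is assumed about the correlations.

With $b=a/2$ and $v=4\pi b^3/3$, I require for each species

$$
{\rm Im}\,\alpha_\sigma>0\qquad\text{or}\qquad-\tfrac32v<\alpha_\sigma<3v.\tag{3}
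$$

The first case covers atoms with non-radiative broadening at any detuning. In the second case the atoms are lossless, and $3v$ is the polarizability of a conducting sphere of radius $b$.

The probe belongs to a species $e$. Its background polarizability $\alpha_e$ comes from all transitions other than the weak one whose decay is studied. The choice $\alpha_e=0$ is that of [8]. In a one-component gas the probe is any one of the atoms.

The ensemble average is written $\langle\cdot\rangle$. The average conditioned on an atom at the origin, labeled $0$, is $\langle\cdot\rangle_0$, or $\langle\cdot\rangle_\sigma$ if its species is specified. The total density is $\varrho$.

The free propagator is

$$
G^0(\vec x)=\frac{k^2e^{z}}{4\pi x}\Big[\Big(1-\frac1z+\frac1{z^2}\Big)\mathbf 1-\Big(1-\frac3z+\frac3{z^2}\Big)\hat x\circ\hat x\Big],\qquad z=ikx.\tag{4}
$$

Let $G^0$ also denote the matrix with off-diagonal blocks $G^0(\vec r_j-\vec r_l)$ and diagonal blocks $ik^3/6\pi$. With $A={\rm diag}(\alpha_j)$, the complete scattering series, including repeated visits to any atom, has the sum

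$$
G=(1-G^0A)^{-1}G^0.\tag{5}
$$

We work at $k=\kappa e^{i\theta}$ with $\theta>0$ and let $\theta\to0$ afterwards.

The balls of radius $b$ around the atoms do not overlap. Let $J$ map a square-summable sequence of vectors $\vec p_j$ to the field that equals $\vec p_j/\sqrt v$ on the $j$th ball and vanishes outside the balls. Then $J^\dagger J=1$. In reciprocal space the free propagator, with its contact term, is $k^2\Pi_T/(q^2-k^2)-\Pi_L$, where $\Pi_L=\hat q\circ\hat q$ and $\Pi_T=1-\Pi_L$.

Since (4) solves the Helmholtz equation, averaging it over two different balls multiplies it by $s^2$, where $s=3j_1(kb)/kb$. The double average over a single ball is isotropic. By taking the trace, it equals the double average of $k^2e^{ikx}/6\pi x$ minus $1/3v$. The part odd in $k$ solves the Helmholtz equation everywhere and gives $s^2ik^3/6\pi$. The rest is $-\eta/3v$, with an even entire function $\eta(kb)$ that is real for real $k$ and obeys $\eta(0)=1$. Hence

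$$
G^0=T_k+\frac{k^2}{s^2}S^\dagger\frac1{q^2-k^2}S,\qquad T_k=\frac{\eta/3-J^\dagger\Pi_LJ}{vs^2},\qquad S=\frac{\Pi_TJ}{\sqrt v}.\tag{6}
$$

This is an identity for point dipoles and involves no regularisation.

The index $k$ is omitted for quantities at $k=0$. Thus $T$ is the matrix of static dipole tensors $T(\vec x)=(3\hat x\circ\hat x-\mathbf 1)/4\pi x^3$, with zero diagonal, and $T_k=T+k^2T'+O(k^4)$ in operator norm.

Define $\beta_k=A/(vs^2-\eta A/3)$ and $\chi_k=J\beta_kJ^\dagger$. The normal operator $1+\chi$ has the eigenvalues $1$ and $(3v+2\alpha_\sigma)/(3v-\alpha_\sigma)$. By (3), these are nonzero and lie in a sector $0\le\arg\le\varphi<\pi$. Therefore ${\rm Re}[e^{-i\varphi/2}(1+\chi)]$ has a positive lower bound.

By the Lax–Milgram lemma, $\Pi_L(1+\chi)\Pi_L$ is invertible on longitudinal fields, so $1+\Pi_L\chi$ is invertible. The same holds for small $k$. The factorization

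$$
1-T_kA=(1+J^\dagger\Pi_LJ\beta_k)(1-\eta A/3vs^2)
$$

then shows that $L_k=(1-T_kA)^{-1}$ is bounded.

Summing (5) first over the first term of (6) and then over the second gives

$$
G=L_kT_k+\frac{k^2}{s^2}L_kS^\dagger R\,SL_k^{\mathsf T},\qquad R=H^{-1},\qquad H=q^2-k^2(1+X_k),\tag{7}
$$

$$
X_k=s^{-2}SAL_kS^\dagger=\Pi_T\chi_k(1+\Pi_L\chi_k)^{-1}\Pi_T.\tag{8}
$$

The operator $H$ acts on transverse fields. All near-field interactions are contained in the bounded operators $L_k$ and $X_k$.

To bound $R$, let $\psi$ be transverse and put $E=(1+\Pi_L\chi_k)^{-1}\psi$. Then $\Pi_TE=\psi$, and $(1+\chi_k)E$ is transverse and equal to $(1+X_k)\psi$. Consequently

$$
-{\rm Im}\langle\psi|H|\psi\rangle={\rm Im}\langle E|k^2(1+\chi_k)|E\rangle.\tag{9}
$$

Let $0<\theta\le\theta_1=(\pi-\varphi)/4$ and let $\kappa$ be small. Below, $C$ denotes constants independent of $k$ and of the configuration.

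For a lossless species, $1+\beta_k$ is analytic in $k^2$ and positive for real $k$, so its argument is $O(\kappa^2b^2\theta)$. For an absorbing species, the argument of $k^2(1+\beta_k)$ stays in a compact part of $(0,\pi)$. Thus (9) is at least $\theta\kappa^2\|E\|^2/C$, and $\|E\|\ge\|\psi\|$.

Together with $\|q\psi\|^2\le|\langle\psi|H|\psi\rangle|+C\kappa^2\|\psi\|^2$, this shows that $R$ exists and that

$$
\big\|R_0^{-1/2}R\,R_0^{-1/2}\big\|\le C/\theta,\qquad R_0=(q^2+\kappa^2)^{-1}.\tag{10}
$$

## 3 Local fields and center-of-mass correlations

A stationary random field of finite mean square has a spectral representation, so $\Pi_L$ can be applied to it. Let $\tilde\Pi_L$ denote this operation, defined to annihilate the mean. The Lax–Milgram argument above gives a unique stationary tensor field $\mathcal E$ with

$$
\mathcal E=\mathbf 1-\tilde\Pi_L\mathcal P,\qquad\mathcal P=\chi\mathcal E.\tag{11}
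$$

If $\bar{\mathcal E}_j$ is its average over the $j$th ball, the local-field tensors and the dielectric constant are

$$
\mathcal L_j=\frac{\bar{\mathcal E}_j}{1-\alpha_j/3v},\qquad
\varepsilon\mathbf 1=\mathbf 1+\langle\mathcal P\rangle=\mathbf 1+\sum_\sigma\varrho_\sigma\alpha_\sigma\langle\mathcal L_0\rangle_\sigma.\tag{12}
$$

Cubic symmetry makes these averages scalar. In terms of point dipoles, (11) is the familiar system [14]

$$
\mathcal L_j=\frac{\varepsilon+2}{3}\mathbf 1+\sum_{l\ne j}T(\vec r_j-\vec r_l)\,\alpha_l\mathcal L_l.\tag{13}
$$

The sum is taken over growing spheres and converges in mean square.

The field $(1+\chi)\mathcal E$ is orthogonal to all longitudinal fields of zero mean. Therefore

$$
\varepsilon\mathbf 1=\langle\mathcal E^\dagger(1+\chi)\mathcal E\rangle=\langle\mathcal E^{\mathsf T}(1+\chi)\mathcal E\rangle.
$$

The first form shows that $\varepsilon\ne0$ and $0\le\arg\varepsilon\le\varphi$. If all species absorb, then ${\rm Im}\,\varepsilon>0$, because $\bar{\mathcal E}_j\equiv0$ would contradict (11).

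The second form is stationary under longitudinal zero-mean variations of $\mathcal E$. Only $\chi$ therefore needs to be differentiated, and $v\,\partial\beta_e/\partial\alpha_e=(1-\alpha_e/3v)^{-2}$. This gives

$$
\langle\mathcal L_0\mathcal L_0^{\mathsf T}\rangle_e=\langle\mathcal L_0^{\mathsf T}\mathcal L_0\rangle_e=\frac1{\varrho_e}\frac{\partial\varepsilon}{\partial\alpha_e}\,\mathbf 1.\tag{14}
$$

Next consider slowly varying fields. For a square-integrable transverse field $f$, put $f_\kappa(\vec x)=\kappa^{3/2}f(\kappa\vec x)$. Let $o(1)$ denote a vector whose norm tends to zero in mean square as $\kappa\to0$. With $\mathcal L={\rm diag}(\mathcal L_j)$, I show that

$$
(L-\mathcal L)S^\dagger f_\kappa=o(1),\tag{15}
$$

$$
\kappa R_0^{1/2}(1+X-\varepsilon)f_\kappa=o(1).\tag{16}
$$

Both left sides have mean square norm at most $C\|f\|^2$, so it suffices to treat smooth, rapidly decreasing $f$.

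Let $Y$ be a scalar stationary field of zero mean with spectral measure $\nu$, and let $m(\vec q)$ be a bounded multiplier. For each component of $f$, the mean square norm of $m[Yf_\kappa]-f_\kappa\,mY$ is

$$
\int\frac{d^3p}{(2\pi)^3}|\hat f(\vec p)|^2\int\nu(d^3\xi)\,\big|m(\vec\xi+\kappa\vec p)-m(\vec\xi)\big|^2.\tag{17}
$$

Ergodicity gives $\nu(\{0\})=0$. By dominated convergence, (17) tends to zero when $m$ is an entry of $\Pi_L$. The mean square norm of $\kappa R_0^{1/2}[Yf_\kappa]$ is given by the same integral with last factor $\kappa^2/(|\vec\xi+\kappa\vec p|^2+\kappa^2)$, and it also tends to zero.

The field $f_\kappa$ becomes constant on each ball, so $\chi[\mathcal Ef_\kappa]=\mathcal Pf_\kappa+o(1)$. By (17) and $\Pi_Lf_\kappa=0$,

$$
\Pi_L[\mathcal Pf_\kappa]=(\tilde\Pi_L\mathcal P)f_\kappa+(\varepsilon-1)\Pi_Lf_\kappa+o(1)=(\mathbf 1-\mathcal E)f_\kappa+o(1).
$$

It follows that $E_\kappa=(1+\Pi_L\chi)^{-1}f_\kappa=\mathcal Ef_\kappa+o(1)$.

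The identity $LS^\dagger f_\kappa=v^{-1/2}(1-A/3v)^{-1}J^\dagger E_\kappa$ now proves (15). Moreover $(1+X)f_\kappa=\Pi_T[(\mathcal E+\mathcal P)f_\kappa]+o(1)$, and $\mathcal E+\mathcal P-\varepsilon\mathbf 1$ has zero mean. This proves (16).

Equation (15) describes the response of many atoms to one long wave. It can be converted into a statement about the radiation of one atom.

For an operator $B$ that is translated together with the configuration, let $\|B\|_2^2$ be the mean trace of $B^\dagger B$ per unit volume. If $B$ acts on dipole sequences, this is $\varrho\langle\|B\delta_0\|^2\rangle_0$, where $\delta_0$ consists of the three unit dipoles at atom $0$. If $B$ acts on fields, it is the mean square norm of its kernel with source point $0$. Campbell's formula [19] allows source and observation point to be exchanged in these averages. Thus

$$
\|B\|_2=\|B^{\mathsf T}\|_2=\|B^\dagger\|_2,\qquad\|BB'\|_2\le\|B\|_2\|B'\|.\tag{18}
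$$

Put $u=SL^{\mathsf T}\delta_0$. For a real, radial, square-integrable function $m(p)$, let $m_\kappa(q)=\kappa^{-3/2}m(q/\kappa)$, and let $w$ be the tensor field with Fourier transform $m\Pi_T$. The kernel of $(L-\mathcal L)S^\dagger m_\kappa$ with source point $0$ is $(L-\mathcal L)S^\dagger w_\kappa$.

By (15) and (18), $m_\kappa u=m_\kappa S\delta_0\mathcal L_0^{\mathsf T}+o(1)$. The Fourier transform of $S\delta_0$ is $\Pi_T\,3j_1(qb)/qb$, and the scalar factor tends to one at small $q$. Hence, with respect to $\langle\cdot\rangle_0$,

$$
m_\kappa u=w_\kappa\mathcal L_0^{\mathsf T}+o(1).\tag{19}
$$

## 4 Retarded propagator at long wavelengths

Write $(f,g)=\int f^{\mathsf T}g\,d^3x$. We have $L_k-L=O(\kappa^2)$ and $s=1+O(\kappa^2)$. Also $\|q^{-1}S\|_2$ is finite, since $\int d^3q\,j_1^2(qb)/q^4$ converges. Equations (7), (10) and (18) therefore give, in the mean,

$$
G_{00}=G^{(0)}+k^2G^{(2)}+k^2\big(u,[R-q^{-2}]u\big)+O(\kappa^4/\theta),\tag{20}
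$$

$$
G^{(0)}=(LT)_{00},\qquad G^{(2)}=(LT'L^{\mathsf T})_{00}+(u,q^{-2}u).\tag{21}
$$

Here $G^{(0)}$ is the static reaction field and $G^{(2)}$ its first retardation correction. Both have finite mean, and both are real in a lossless gas.

Put $\zeta=e^{i\theta}$ and $Z=1+\zeta^2(1+X_k)$, so that $H=R_0^{-1}-\kappa^2Z$. The resolvent identity, used twice, gives

$$
\frac1\kappa\big(u,[R-q^{-2}]u\big)=\big(m_\kappa u,[Z+\kappa^2ZRZ]m_\kappa u\big)-\big(\tilde m_\kappa u,\tilde m_\kappa u\big),\tag{22}
$$

with $m=(p^2+1)^{-1}$ and $\tilde m=[p^2(p^2+1)]^{-1/2}$. Both functions are square integrable, and $\|Z+\kappa^2ZRZ\|\le C/\theta$. Thus the mean modulus of (22) is at most $C/\theta$, and (19) applies to both terms.

The second term tends to

$$
\mathcal L_0\mathcal L_0^{\mathsf T}\,\frac23\int\frac{d^3p}{(2\pi)^3}\,\tilde m^2=\frac{\mathcal L_0\mathcal L_0^{\mathsf T}}{6\pi}.
$$

For the first term, let $Z_0=1+\zeta^2\varepsilon$ and $w'=Z_0(p^2-\zeta^2\varepsilon)^{-1}w$. The inverse exists because ${\rm Im}\,\zeta^2\varepsilon>0$. From $(p^2+1)w'=Z_0(w+w')$ one obtains

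$$
\kappa^2RZw_\kappa-w'_\kappa=\kappa^2R\,(Z-Z_0)(w+w')_\kappa.
$$

The right side is $o(1)$ by (10) and (16). Equation (16) also implies $(f'_\kappa,[Z-Z_0]f_\kappa)\to0$ for transverse $f$ and $f'$. This follows first for smooth $f'$, and then for all $f'$ by boundedness. Hence

$$
\big(w_\kappa,[Z+\kappa^2ZRZ]w_\kappa\big)\to Z_0(w,w+w')
=\int\frac{d^3p}{(2\pi)^3}\frac{Z_0\,\Pi_T}{(p^2+1)(p^2-\zeta^2\varepsilon)}
=\frac{1+i\zeta\sqrt\varepsilon}{6\pi}\,\mathbf 1.\tag{23}
$$

So far this convergence is in probability for the unconditioned ensemble. The conditioned ensemble is obtained by keeping the configurations in which a ball covers the origin and shifting the origin to its center. Such a shift changes $w_\kappa$ by $o(1)$, so (23) also holds with an atom at the origin.

The left side of (23) is bounded and $|\mathcal L_0|^2$ has finite mean. We may therefore insert (23) into (22) and (20), which yields

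$$
\frac{6\pi}{ik^3}\big[G_{00}-G^{(0)}-k^2G^{(2)}\big]=\sqrt\varepsilon\,\mathcal L_0\mathcal L_0^{\mathsf T}+\Xi(k).\tag{24}
$$

The remainder obeys $\langle|\Xi|\rangle_0\le C/\theta$, and $\langle|\Xi|\rangle_0\to0$ as $\kappa\to0$ at fixed $\theta$.

It remains to reach real frequencies. In an infinite lossless medium, the boundary value of $G_{00}$ is a priori only a distribution in $k$. We therefore average it over a band $k=\kappa t$, with a smooth weight $g(t)$ of compact support in $t>0$ and with the polarizabilities held fixed. The relative width of the band is fixed but may be arbitrarily small.

Extend $g$ to

$$
\tilde g(t+iy)=\sum_{r\le N}g^{(r)}(t)\frac{(iy)^r}{r!},
$$

multiplied by a smooth cut-off in $y$. Then $\bar\partial\tilde g=O(y^N)$. Since $\Xi$ is analytic, Stokes' theorem expresses $\int g(t)\,\Xi(\kappa t+i0)\,dt$ as an area integral of $\Xi\,\bar\partial\tilde g$ over $y>0$. For $N\ge1$ the integrand is bounded in the mean and tends to zero pointwise. The band average of $\Xi$ thus vanishes in the mean.

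If all species absorb, no band average is needed. The only obstacle is that rare large voids support almost undamped modes. They can be removed by a perturbation of small rank, a device familiar from the theory of the density of states.

Divide space into cubes of side $\Lambda=\gamma/\kappa$, with a uniformly random offset of the grid. Call a cube depleted if it contains fewer than $\varrho\Lambda^3/2$ complete balls. By the ergodic theorem, the probability $P_\kappa$ of this event tends to zero. Let $Q$ project on the fields that are constant on each depleted cube and vanish elsewhere, and put $H'=H-i\kappa^2\Pi_TQ\Pi_T$.

We now have ${\rm Im}\,k^2(1+\chi_k)\ge\kappa^2JJ^\dagger/C$ and $\|J^\dagger\psi\|\le C\|J^\dagger E\|$. Equation (9) therefore gives, uniformly in $\theta$,

$$
-{\rm Im}\langle\psi|H'|\psi\rangle\ge\frac{\kappa^2}{C}\big(\|J^\dagger\psi\|^2+\|Q\psi\|^2\big).\tag{25}
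$$

The same bound holds for $H$ without the last term.

In each cube, either $J^\dagger$ or $Q$ controls the norm of a constant field, up to a factor that depends only on $\varrho v$. Poincaré's inequality then gives

$$
\|\psi\|^2\le C\big(\|J^\dagger\psi\|^2+\|Q\psi\|^2+\Lambda^2\|q\psi\|^2\big).
$$

Combine this with (25) and $\|q\psi\|^2\le|\langle\psi|H'|\psi\rangle|+C\kappa^2\|\psi\|^2$. For a small fixed $\gamma$, one obtains (10) for $R'=H'^{-1}$ with a bound independent of $\theta$.

Furthermore $\langle\|Qf_\kappa\|^2\rangle\le P_\kappa\|f\|^2\to0$, and ${\rm Im}\,\varepsilon>0$. The derivation of (24) therefore applies to the propagator $G'$ obtained by replacing $R$ with $R'$ in (7). It does so along any sequence $\kappa\to0$ for which $\theta$ converges in $[0,\theta_1]$.

To compare $G$ with $G'$, insert $\psi=RS\vec p$ or $\psi=R'S\vec p$ into the corresponding form of (25). This shows that $\kappa^2S^\dagger RS$ and $\kappa^2S^\dagger R'S$ are bounded uniformly in $k$. Hence $B=G-G'$ obeys $\|B\|\le C$. By the resolvent identity, $B$ has the form $B_1QB_2$.

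Let $V$ be the partial isometry in the polar decomposition of $B_1Q$. Then $V^\dagger V\le Q$, while the projector $\Pi_1=VV^\dagger$ satisfies $\Pi_1B=B$. By (18),

$$
\|\Pi_1\|_2^2=\|V\|_2^2\le\|Q\|_2^2=3P_\kappa/\Lambda^3.
$$

The same construction for $B^\dagger$ gives a projector $\Pi_2$ with $B\Pi_2=B$. Therefore

$$
\langle|B_{00}|\rangle_0\le C\big\langle\|\Pi_1\delta_0\|\,\|\Pi_2\delta_0\|\big\rangle_0\le CP_\kappa\kappa^3/\gamma^3=o(\kappa^3).
$$

Thus $\langle|\Xi|\rangle_0\to0$ uniformly in $0<\theta\le\theta_1$. The estimate passes to the boundary values at real $k$. These exist for almost every $k$ by Fatou's theorem, since $G$ is bounded.

Inserting (24) into (1) and using (14), we arrive at

$$
\frac{\Gamma+2i\Delta}{\Gamma_0}=\frac{6\pi}{ik^3}\,\hat d\cdot\big(G^{(0)}+k^2G^{(2)}\big)\cdot\hat d+\sqrt\varepsilon\;\hat d\cdot\mathcal L_0\mathcal L_0^{\mathsf T}\cdot\hat d+o(1),\tag{26}
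$$

$$
\frac{\langle\Gamma+2i\Delta\rangle_e}{\Gamma_0}=\frac{2\pi}{ik^3}\big\langle{\rm tr}\,(G^{(0)}+k^2G^{(2)})\big\rangle_e+\frac{\sqrt\varepsilon}{\varrho_e}\frac{\partial\varepsilon}{\partial\alpha_e}+o(1).\tag{27}
$$

**Equations (26) and (27) are the main result.** The limit is $ka\to0$ at fixed distribution and fixed polarizabilities, and the error in (26) vanishes in the mean. They hold in the band average for every gas obeying (3), and without any average if all species absorb.

The first term contains the near-field shift and the non-radiative energy transfer. It is finite and fixed by the correlations. In a lossless gas it does not contribute to $\Gamma$, and

$$
\frac\Gamma{\Gamma_0}\to n\,|\mathcal L_0^{\mathsf T}\hat d|^2,\qquad
\frac{\langle\Gamma\rangle_e}{\Gamma_0}\to\frac n{\varrho_e}\frac{\partial\varepsilon}{\partial\alpha_e}.\tag{28}
$$

The first relation gives the whole distribution of lifetimes, and the second is (2).

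In an absorbing gas one may also remove the polarizability of the excited atom alone, as is done in [8]. This replaces $G_{00}$ by $(1+\alpha_eG_{00})^{-1}G_{00}$. The matrix $M=(1+\alpha_eG^{(0)})^{-1}$ exists because the modified configuration still obeys (3). Expansion shows that (26) remains true in probability, with $G^{(0)}$, $G^{(2)}$ and $\mathcal L_0$ replaced by $MG^{(0)}$, $MG^{(2)}M^{\mathsf T}$ and $M\mathcal L_0$.

## 5 Modifications of the cavity formulas

To illustrate the result, consider first an atom of a lossless one-component gas, with $\alpha\neq0$. On stationary dipole fields, the operator $\tilde T=(1/3-J^\dagger\tilde\Pi_LJ)/v$ is self-adjoint with spectrum in $[-2/3v,\,1/3v]$, and $\mathcal L=(1-\alpha\tilde T)^{-1}\mathbf 1$.

Let $\mu$ be the spectral measure of a constant unit vector, and put $y=1-\alpha\lambda>0$. In the limit (28),

$$
\ell\equiv\frac{\varepsilon-1}{\varrho\alpha}=\int\frac{d\mu(\lambda)}{y},\qquad
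F\equiv\frac{\langle\Gamma\rangle_0}{n\Gamma_0}=\int\frac{d\mu(\lambda)}{y^2}.\tag{29}
$$

Furthermore $(\tilde T\mathbf 1)_j=\varrho\mathbf 1/3+\tau_j$, where $\tau_j=\sum_{l\neq j}T(\vec r_j-\vec r_l)$. The tensor $\tau_0$ is traceless, so its mean vanishes by symmetry. Thus $\mu$ has mean $\varrho/3$ and variance $\langle{\rm tr}\,\tau_0^2\rangle_0/3$, and $y$ has mean $\bar y=1-\varrho\alpha/3$.

The deviation from the Lorentz–Lorenz law is

$$
D=\ell-\frac{\varepsilon+2}3=\bar y\ell-1.
$$

Jensen's inequality gives $D\ge0$ and $F\ge\ell^2$. Hence

$$
\frac{\langle\Gamma\rangle_0}{\Gamma_0}\ \ge\ n\Big(\frac{n^2-1}{\varrho\alpha}\Big)^2\ \ge\ n\Big(\frac{n^2+2}3\Big)^2.\tag{30}
$$

Equality holds if and only if $\tau_0=0$ almost surely, as in a cubic Bravais lattice. Any disorder that makes the local field fluctuate raises the mean rate above the virtual-cavity value at the same refractive index. The inequality does not apply to an impurity with a different polarizability or a different neighborhood, for which one must return to (28).

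The excess can be bounded on both sides. Let $y_-<y_+$ be the numbers $1-\alpha/3v$ and $1+2\alpha/3v$ in increasing order. For every real $t$, the functions $(y_+-y)(1/y-t)^2$ and $(y-y_-)(1/y-t)^2$ have non-negative integrals with respect to $\mu$. Choosing $t=(y_\pm\ell-1)/(y_\pm-\bar y)$ gives

$$
D\,\frac{\ell-1/y_+}{y_+-\bar y}\ \le\ F-\ell^2\ \le\ D\,\frac{1/y_--\ell}{\bar y-y_-}.\tag{31}
$$

These bounds contain only $n$, $\varrho$, $\alpha$ and the hard-core volume. Both equal $D[1+O(\alpha/v)]$, so

$$
\frac{\langle\Gamma\rangle_0}{n\Gamma_0}=\Big(\frac{n^2+2}3\Big)^2+3D\,\big[1+O(\alpha/v)\big].\tag{32}
$$

The correction to the emission rate is thus three times the measurable correction to the Lorentz–Lorenz law.

From here on, $\varrho$ is the density of the polarizable atoms and sums run over these atoms. The probe may have $\alpha_e=\alpha$ or $\alpha_e=0$. Iterating (13) and inserting into (28) gives

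$$
\frac{\langle\Gamma\rangle_e}{\Gamma_0}=1+\frac76\varrho\alpha+\frac{17}{24}\varrho^2\alpha^2
+\frac{\alpha^2}3\Big\langle{\rm tr}\Big(\tau_0^2+2\sum_{l\ne0}T(\vec r_l)\tau_l\Big)\Big\rangle_e+O(\alpha^3).\tag{33}
$$

The first three terms are the virtual-cavity series of [8]. The last one answers the question raised in [9]. With a hard core, the second-order coefficient is well defined, but it depends on the two- and three-particle correlations.

In a one-component gas the last term equals $\alpha^2\langle{\rm tr}\,\tau_0^2\rangle_0$, because $\tilde T$ is self-adjoint. Its two-particle part is

$$
\frac{3\varrho\alpha^2}{2\pi}\int p_2(x)\,x^{-4}\,dx,
$$

where $p_2$ is the pair distribution. For dilute hard spheres this is $\varrho\alpha^2/2\pi a^3$. It is linear in the density and exceeds the $17/24$ term when $\varrho a^3\ll1$.

Finally, consider correlation lengths comparable to or larger than the wavelength, which are also treated in [8]. For weak scatterers with ${\rm Im}\,\alpha\ge0$, Sec. 2 gives a controlled result here too.

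Fix a band of real $k$. The identities of Sec. 2 hold for any $b\le a/2$, so we may choose $b$ small enough that $s\ne0$ on the band. For small $\alpha$, the operator $L_k$ exists by the Neumann series. We have ${\rm Im}\,\beta_k\ge0$ for real $k$ and $\partial\beta_k/\partial k=O(\alpha)$, so (9) is again at least $\theta\kappa^2\|E\|^2/C$. Hence both $\|G\|$ and $\|G^0\|$ are at most $C/\theta$.

After order $N$, the scattering series has the remainder $(G^0A)^{N+1}G$, whose norm is at most $C|\alpha|^{N+1}\theta^{-N-2}$. By the Stokes argument of Sec. 4, with an extension of order $N+2$, its band average is $O(\alpha^{N+1})$. This holds although the medium is infinite.

Take $N=1$, $\alpha_e=0$ and an isotropic probe–host pair distribution $p_2^e=1+h_2^e$ of bounded variation. Then, in the band average,

$$
\frac{\langle\Gamma+2i\Delta\rangle_e}{\Gamma_0}=1+\varrho\alpha\,\Phi+O(\alpha^2),\tag{34}
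$$

$$
\Phi=\frac{2\pi}{ik^3}\int d^3x\,p_2^e\,{\rm tr}\,[G^0(\vec x)^2]
=\frac12\int e^{2z}\Big(1-\frac2z+\frac4{z^2}-\frac2{z^3}\Big)\,dp_2^e(x).\tag{35}
$$

The first integrand is the standard single-scattering expression [20]. The second form follows by partial integration from

$$
{\rm tr}\,[G^0(\vec x)^2]=\frac{k^4e^{2z}}{16\pi^2x^2}\Big(2-\frac4z+\frac{10}{z^2}-\frac{12}{z^3}+\frac6{z^4}\Big).
$$

For a step at $x=a$, one finds $\Phi=1/(ik^3a^3)+1/(ika)+7/6+O(ka)$. This has the structure of (27), with the same constant $7/6$ as in (33).

In [8] the place of $\Phi$ is taken by $7/6-f_1^e$. In the present notation,

$$
f_1^e=-\frac{2\pi}{k^3}\int d^3x\,h_2^e\,{\rm tr}\,[G^0\,{\rm Im}\,G^0].
$$

Since ${\rm Im}\,{\rm tr}\,(G^0)^2=2\,{\rm tr}\,[{\rm Re}\,G^0\,{\rm Im}\,G^0]$, the exact real part is

$$
{\rm Re}\,\Phi=\frac76-2\,{\rm Re}f_1^e.\tag{36}
$$

The correlation term is therefore twice as large as in [8]. In addition, the imaginary part of $7/6-f_1^e$ lacks the contribution of $({\rm Re}\,G^0)^2$.

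Now let $p_2^e(x)=p(x/\xi)$, where $p$ vanishes near the origin and has an integrable derivative. By the Riemann–Lebesgue lemma, $\Phi\to0$ as $k\xi\to\infty$. The limit ${\rm Re}f_1^e\to7/12$ reported in [8] is exactly what (36) then requires. The linear growth of ${\rm Im}f_1^e$ with the correlation length has no counterpart in the exact coefficient.

## 6 Summary

The complete scattering series for an atom in a correlated gas has been evaluated at long wavelengths, for any density and any homogeneous correlations with a hard core. The radiative part of the emission rate and Lamb shift is fixed by the static local field. Its average is $\sqrt\varepsilon\,\partial\varepsilon/\partial(\varrho\alpha)$. For an atom of a transparent one-component gas, this exceeds the virtual-cavity value unless the local field is the same at every atom. For weak scatterers the first-order result has also been corrected at arbitrary wavelength.

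The atoms were assumed to be at rest and to respond linearly. The all-order result concerns the limit $ka\to0$, in which $\varrho\gg k^3$, and no rate of convergence is given. For lossless atoms it requires a band average and the restriction (3).

Purely radiatively broadened atoms near resonance are therefore not covered. For them, $\Phi$ times the dressed polarizability is still the formal coefficient of $\varrho$, because that coefficient involves only one host atom. This suggests that the compensation of linewidth changes proposed in [8] does not survive at long correlation lengths, but I have not bounded the remainder of that density expansion.
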